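\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}

\title{Morphisms, Disjoint Factorizations\\ and the Burrows--Wheeler Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many disjoint ways there can be of cutting a word into the images of the letters under a morphism. Let $\mu$ be a non-erasing morphism on $\sigma$ letters, with combinatorial rank $\rho$ and total image length $|\mu|$. We prove that a bi-infinite word with more than $\sigma-\rho+1$ pairwise disjoint factorizations has a period at most $|\mu|-\sigma$. Both bounds are sharp. This answers the cumulative defect problem of Karhum\"aki and Ma\v{n}uch. It also proves the conjecture that, for a finite code with $\sigma$ words, every group of its automaton with non-cyclic preimage has degree at most $\sigma-1$. The proof sorts positions as the Burrows--Wheeler Transform does, and applies to this order a counting argument from the theory of one-relator groups. As applications, we bound the failures of primitivity preservation and of recognizability over arbitrary alphabets, and we decide primitivity preservation in time $|\mu|^{O(\sigma-\rho+1)}$.
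\end{abstract}

\section{Introduction}

A morphism $\mu$ encodes a word by replacing each letter with its image. Even when $\mu$ is injective, a reader who does not know where the encoding starts may be able to cut it into images in several ways. This ambiguity is the reason why a primitive word can be mapped to a power, why two non-conjugate words can have conjugate images, and why a decoder can fail to synchronize~\cite{BPR,Restivo}.

The same ambiguity affects compression. Fici, Romana, Sciortino and Urbina~\cite{FRSU} proved that a binary injective morphism increases the number of runs of the Burrows--Wheeler Transform (BWT) by a bounded amount exactly when it preserves primitivity, and that this can be tested in polynomial time. Their work rests on a description of the words that a binary morphism maps to powers, which comes from equations in two unknowns~\cite{LS,HRS}. They leave larger alphabets as a direction for research. There, an injective morphism can map infinitely many primitive words to powers, and even bounding the exponents leads to an old problem on words.

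The problem is to bound the number $k$ of pairwise \emph{disjoint} factorizations of a non-periodic bi-infinite word, that is, factorizations with no cut in common. Let $\sigma$ be the number of letters of $\mu$. Let $\rho$ be its \emph{rank}, the least number of words from which all the images can be built. The critical factorization theorem gives $k\le\sigma$~\cite[Chapter~8]{Lothaire}. Karhum\"aki, Ma\v{n}uch and Plandowski~\cite{KMP} showed that two factorizations force $\rho\le\sigma-1$; see~\cite{BSTY,BPR23} for the related recognizability theorems in symbolic dynamics. Karhum\"aki and Ma\v{n}uch~\cite{KM} asked whether this defect effect is cumulative:
\begin{quote}
Do $k$ disjoint factorizations of a non-periodic bi-infinite word force $\rho\le\sigma-k+1$?
\end{quote}
They proved it for $k=3$ when the images form a prefix code; see also the survey~\cite{HK}.

A companion problem concerns the groups in the transition monoid of an automaton for a finite code with $\sigma$ words. Sch\"utzenberger~\cite{Sch} bounded the degree of a group with non-cyclic preimage by $2\sigma$, and the critical factorization theorem lowers this to $\sigma$. Perrin and Rindone~\cite{PR} obtained $\sigma-1$ for prefix codes. The bound $\sigma-1$ for all finite codes is conjectured among the research problems of~\cite{BPR}. To our knowledge, both problems have remained open.

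In this paper, we solve both. Our main result, Theorem~\ref{th:main}, states that a bi-infinite word with more than $\sigma-\rho+1$ disjoint factorizations is periodic, with a period at most $|\mu|-\sigma$. It holds for every non-erasing morphism, injective or not, and neither bound can be improved. For morphisms with $\rho=\sigma$, which include all binary injective ones, we also give a sharp bound on the total size of the periodic exceptions. We then extend the polynomial-time test of~\cite{FRSU} for primitivity preservation to every class of injective morphisms in which $\sigma-\rho$ is bounded.

The proof glues the images of the letters wherever they overlap in the given factorizations. The glued object spells a new set of words generating all the images. To count these words, we perform the identifications in the order of the rows of the BWT matrix. This way of counting is adapted from the \emph{stackings} of Louder and Wilton~\cite{LW17,LW22}, who extended work of Duncan and Howie~\cite{DH} to a rank inequality for adjoining roots and conjugators to subgroups of free groups. A submodular form of their count is used by Shomrat~\cite{Shomrat}. Our bound for a single periodic word is a counterpart of their inequality. What we add is the passage to the rank in the free monoid, the treatment of non-periodic words, the sharp bounds on the exceptions, and the consequences for codes and morphisms. No result from group theory is used.

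Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:glue} contains the gluing and counting lemmas, and Section~\ref{sec:main} the main theorem. Section~\ref{sec:morph} treats primitivity, recognizability and synchronization, and Section~\ref{sec:groups} treats groups. Section~\ref{sec:final} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Basics}
Finite words are indexed from $0$, and $y[i,j]$ denotes $y[i]\cdots y[j]$. An integer $p\ge1$ is a \emph{period} of a finite or infinite word $y$ if $y[i]=y[i+p]$ whenever both letters exist. A \emph{bi-infinite} word is indexed by $\Z$, and is \emph{periodic} if it has a period. We write $u^\omega$ for $uuu\cdots$, ${}^\omega u$ for $\cdots uuu$, and $u^\Z$ for the bi-infinite repetition of $u$. In particular, ${}^\omega a\,b\,a^\omega$ is not periodic.

The words $uv$ and $vu$ are \emph{conjugates}, or \emph{rotations}, of each other. A non-empty word is \emph{primitive} if it is not a power of a shorter word. Each non-empty word is a power of a unique primitive word, its \emph{root}. Two non-empty words commute if and only if they have the same root, and if and only if $u^\omega=v^\omega$~\cite{Lothaire}. Consequently, ${}^\omega u\,v^\omega$ is non-periodic when $uv\ne vu$.

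\paragraph*{Codes and morphisms}
Throughout, $\mu:\Sigma^*\to\Gamma^*$ is a morphism that maps no letter to the empty word. We put $\sigma=|\Sigma|$ and $|\mu|=\sum_{a\in\Sigma}|\mu(a)|$. A finite \emph{code} is the set of images of the letters under an injective morphism.

The \emph{rank} $\rho$ of $\mu$ is the least cardinality of a set $Y\subseteq\Gamma^+$ such that $\mu(\Sigma)\subseteq Y^*$. The \emph{defect} of $\mu$ is $d=\sigma-\rho$. A morphism of defect $0$ is \emph{elementary}~\cite{ER}. A binary injective morphism is elementary, because its two images do not commute.

The \emph{flower graph} of $\mu$ has a central vertex $o$ and, for each $a\in\Sigma$, a directed cycle through $o$ whose edges spell $\mu(a)$. These cycles, called \emph{petals}, share only $o$. The edge set $E$ and the vertex set $V$ satisfy
\[
|E|=|\mu|,\qquad |V|=|\mu|-\sigma+1 .
\]
Every vertex other than $o$ has exactly one outgoing edge.

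A \emph{factorization} of a bi-infinite word $x$ is a bi-infinite walk in the flower graph whose $i$th edge has label $x[i]$. Its \emph{cuts} are the times at which it visits $o$. Two factorizations are \emph{disjoint} if they have no common cut. Two walks that meet stay together until they reach $o$. Hence, two factorizations are disjoint exactly when they are at different vertices at all times.

A \emph{$k$-step} is a set of $k$ edges having the same label, pairwise distinct origins and pairwise distinct ends. Its \emph{source} is the set of the origins and its \emph{target} is the set of the ends. The \emph{configuration graph} $\G_k$ has the $k$-element subsets of $V$ as vertices and the $k$-steps as labeled edges. Thus, $x$ has $k$ pairwise disjoint factorizations if and only if it labels a bi-infinite walk in $\G_k$.

\paragraph*{Burrows--Wheeler order}
The BWT of a word $z$ is the last column of the matrix of its lexicographically sorted rotations~\cite{BW}. If $z$ is primitive, its rotations are distinct. We then write $i\prec j$ when the rotation starting at $i$ is smaller than the one starting at $j$, and call $\prec$ the \emph{BWT order} of $z$. With indices modulo $|z|$, it satisfies
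\begin{equation}\label{eq:comp}
z[i]=z[j]\quad\Longrightarrow\quad\bigl(\,i\prec j\iff i+1\prec j+1\,\bigr).
\end{equation}
This is the property that makes the transform invertible, and it is the only one we need.

\section{Gluing along the Burrows--Wheeler order}\label{sec:glue}

This section turns disjoint factorizations into an upper bound on the rank. We first show that the rank is controlled by the numbers of edges and vertices that get identified, and then compare these two numbers.

\subsection{Gluing the flower graph}

Let $\mathcal S$ be a set of steps, possibly of different sizes. Let $\sim_E$ be the finest equivalence on $E$ in which every step of $\mathcal S$ lies in one class. Let $\sim_V$ be the finest equivalence on $V$ in which the source of every step of $\mathcal S$ lies in one class. We put
\[
e(\mathcal S)=|E|-|E/{\sim_E}|,\qquad v(\mathcal S)=|V|-|V/{\sim_V}| .
\]

\begin{lemma}\label{le:glue}
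If the target of every step of $\mathcal S$ is the source of some step of $\mathcal S$, then $e(\mathcal S)-v(\mathcal S)\le d$.
\end{lemma}

\begin{proof}
Two edges of one step have the same label and equivalent origins. By the hypothesis, they also have equivalent ends. The same therefore holds for any two equivalent edges, and the classes form a labeled quotient graph $F$.

Let $C$ be a class of vertices with $o\notin C$. Each vertex of $C$ has a unique outgoing edge. A step whose source is contained in $C$ consists precisely of the outgoing edges of its source. Any two vertices of $C$ are linked by a chain of such sources, so their outgoing edges are equivalent. Thus, $C$ has exactly one outgoing edge in $F$.

It follows that the class $[o]$ has
\[
m=|E/{\sim_E}|-|V/{\sim_V}|+1=\sigma-e(\mathcal S)+v(\mathcal S)
\]
outgoing edges. Every vertex of $F$ can reach $[o]$, since this is true in the flower graph. Hence, each of these $m$ edges extends in exactly one way to a walk that ends at its first return to $[o]$. Let $Y$ be the set of labels of these walks. Each petal projects to a closed walk at $[o]$, so $\mu(\Sigma)\subseteq Y^*$. Therefore $\rho\le m$, which is the claim.
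\end{proof}

\subsection{Counting in a compatible order}

Consider a walk of length $L\ge1$ in $\G_k$, with label $y$:
\[
Q_0\xrightarrow{\;S_0\;}Q_1\xrightarrow{\;S_1\;}\cdots\xrightarrow{\;S_{L-1}\;}Q_L .
\]
Its \emph{positions} are $0,\dots,L$. A closed walk may also be read \emph{circularly}, in which case positions $0$ and $L$ are identified. A total order $\prec$ on the positions is \emph{compatible} if~\eqref{eq:comp} holds with $y$ in place of $z$, for all $0\le i,j<L$.

Given such an order, start from the partition of $V$ into singletons and visit the positions in increasing order. At position $i$, merge all the classes that meet $Q_i$. Let $g(i)$ be the resulting decrease in the number of classes. In the same way, start from the partition of $E$ into singletons, and at each position $i$ with $0\le i<L$ merge the classes that meet $S_i$. Let $h(i)$ be the decrease.

\begin{lemma}\label{le:count}
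Suppose that $Q_L\in\{Q_0,\dots,Q_{L-1}\}$, and that $g(0)=g(L)=0$ for some compatible order. Then $k\le d+1$.
\end{lemma}

\begin{proof}
We may assume $k\ge2$. We first prove that, for $0\le i<L$,
\begin{equation}\label{eq:gain}
h(i)\ge g(i)\qquad\text{and}\qquad h(i)\ge g(i+1).
\end{equation}
Suppose that two edges of $S_i$ are already in one class just before position $i$ is visited. They are linked by a chain of steps $S_j$ with $j\prec i$, in which consecutive steps share an edge. All these steps have label $y[i]$.

The origins of the two edges are then linked by the sets $Q_j$. So they are in one class just before position $i$ is visited. Their ends are linked by the sets $Q_{j+1}$, and compatibility gives $j+1\prec i+1$. So the ends are in one class just before position $i+1$ is visited. Hence, at the relevant moments, $S_i$ meets at least as many classes as $Q_i$ does, and at least as many as $Q_{i+1}$ does. This proves~\eqref{eq:gain}.

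Let $c$ be the first position in the order. Nothing has been merged before it, so $g(c)=k-1$. In particular, $0<c<L$. We use the second inequality of~\eqref{eq:gain} for $i<c$ and the first one for $i\ge c$:
\[
\sum_{i=0}^{L-1}h(i)\;\ge\;\sum_{i=1}^{c}g(i)+\sum_{i=c}^{L-1}g(i)\;=\;\sum_{i=1}^{L-1}g(i)+(k-1).
\]
The set $\mathcal S=\{S_0,\dots,S_{L-1}\}$ satisfies the hypothesis of Lemma~\ref{le:glue}, and its sources are all the sets $Q_i$. The left-hand side above is $e(\mathcal S)$. Since $g(0)=g(L)=0$, the last sum is $v(\mathcal S)$. Thus, $k-1\le e(\mathcal S)-v(\mathcal S)\le d$.
\end{proof}

\begin{example}
Let $\mu$ have the three images $aa$, $ab$, $ba$, and let $p,q,s$ be the inner vertices of their petals. For $z=aaaab$, the word $z^\Z$ has two disjoint factorizations, which cut at the even and at the odd positions. They give the following closed walk in $\G_2$, listed in BWT order.
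\[
\begin{array}{c|c|c|l|c|c}
i&\text{rotation}&Q_i&\multicolumn{1}{c|}{S_i}&g(i)&h(i)\\\hline
0&aaaab&\{o,s\}&\{o\to p,\ s\to o\}&1&1\\
1&aaaba&\{o,p\}&\{o\to p,\ p\to o\}&1&1\\
2&aabaa&\{o,p\}&\{o\to p,\ p\to o\}&0&0\\
3&abaaa&\{o,p\}&\{o\to q,\ p\to o\}&0&1\\
4&baaaa&\{o,q\}&\{o\to s,\ q\to o\}&1&1
\end{array}
\]
The gluing removes four edges and three vertices. It leaves one vertex with two loops, labeled $a$ and $b$, and so exhibits defect $1$.
\end{example}

\section{The cumulative defect theorem}\label{sec:main}

To apply Lemma~\ref{le:count}, we need an order in which nothing is merged at the two ends of the walk. We obtain it in different ways for non-periodic and for periodic words.

\subsection{Non-periodic words}

\begin{proposition}\label{pr:open}
Let $Q_0,\dots,Q_L$ be a walk in $\G_k$ with label $y$. Suppose that $Q_0=Q_p$ and $Q_{L-q}=Q_L$ for some $1\le p,q\le L$. If $p$ is not a period of $y$, then $k\le d+1$.
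\end{proposition}

\begin{proof}
Extend $y$ to the infinite word $y\cdot y[L-q,L-1]^\omega$, and let $Y_i$ be its suffix starting at $i$. Then $Y_{L-q}=Y_L$. Moreover $Y_0\ne Y_p$, because $p$ is not a period of $y$. Order the alphabet $\Gamma$ so that $Y_p<Y_0$ lexicographically. For $0\le i,j\le L$, define
\[
i\prec j\quad\iff\quad Y_i<Y_j,\ \text{ or }\ Y_i=Y_j\text{ and }i<j .
\]
This order is compatible, since $Y_i=y[i]Y_{i+1}$ for $i<L$.

We have $p\prec0$ and $Q_p=Q_0$, so $g(0)=0$. We also have $L-q\prec L$ and $Q_{L-q}=Q_L$, so $g(L)=0$. Lemma~\ref{le:count} concludes the proof.
\end{proof}

\subsection{Periodic words}

A family of disjoint factorizations of $z^\Z$ need not be invariant under the shift by $|z|$. The next lemma replaces it with one that is.

\begin{lemma}\label{le:avg}
If $z^\Z$ has $k\ge1$ pairwise disjoint factorizations, then $z$ labels a closed walk in $\G_{k'}$ for some $k'\ge k$.
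\end{lemma}

\begin{proof}
The factorizations form a bi-infinite walk in the finite graph $\G_k$. Some vertex of $\G_k$ is visited at two different multiples of $|z|$. Hence, $z^m$ labels a closed walk in $\G_k$ for some $m\ge1$.

Consider the network with nodes $(i,u)\in(\Z/|z|\Z)\times V$, each of capacity $1$. It has an arc $(i,u)\to(i+1,u')$ for every edge $u\to u'$ with label $z[i]$. For each step of the closed walk, send flow $1/m$ along the $k$ corresponding arcs. This is a feasible circulation, with total flow $k$ through each layer $i$.

Circulation polytopes with integer capacities have integral vertices~\cite[Chapter~19]{Schrijver}. There is thus an integral feasible circulation with flow $k'\ge k$ through layer $0$, and hence through every layer. The arcs that it uses out of layer $i$ form a $k'$-step with label $z[i]$, whose target is the source of the next one.
\end{proof}

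\begin{proposition}\label{pr:closed}
Let $z$ be primitive, with $|z|>|\mu|-\sigma$. If $z^\Z$ has $k$ pairwise disjoint factorizations, then $k\le d+1$.
\end{proposition}

\begin{proof}
Take the closed walk in $\G_{k'}$ given by Lemma~\ref{le:avg}. Read it circularly, with the BWT order of $z$, which is compatible by~\eqref{eq:comp}. The non-negative integers $g(i)$ add up to at most $|V|-1=|\mu|-\sigma<|z|$. So one of them is zero. Starting the walk at that position, we get $k\le k'\le d+1$ from Lemma~\ref{le:count}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $\mu$ be a non-erasing morphism on $\sigma$ letters, of rank $\rho$. If a bi-infinite word has more than $\sigma-\rho+1$ pairwise disjoint factorizations, then it has a period at most $|\mu|-\sigma$.
\end{theorem}

\begin{proof}
Let $x$ label a bi-infinite walk $(Q_i)_{i\in\Z}$ in $\G_k$, with $k>d+1$. Let $N$ be the number of vertices of $\G_k$.

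Suppose that $x$ is not periodic. Then some factor $x[s,t]$ has none of the periods $1,\dots,N$. Two of $Q_{s-N},\dots,Q_s$ coincide, say $Q_i=Q_{i+p}$ with $1\le p\le N$. Two of $Q_{t+1},\dots,Q_{t+1+N}$ coincide, say $Q_{j-q}=Q_j$ with $q\ge1$. The label of the walk from $Q_i$ to $Q_j$ contains $x[s,t]$, so it does not have period $p$. This contradicts Proposition~\ref{pr:open}.

Therefore $x=z^\Z$ for a primitive word $z$, and $|z|\le|\mu|-\sigma$ by Proposition~\ref{pr:closed}.
\end{proof}

A morphism of rank $1$ factorizes only periodic words. We thus obtain the answer to the question of Karhum\"aki and Ma\v{n}uch.

\begin{corollary}\label{co:km}
If a non-periodic bi-infinite word has $k\ge1$ pairwise disjoint factorizations, then $2\le\rho\le\sigma-k+1$. In particular, $k\le\sigma-1$.
\end{corollary}

\begin{example}\label{ex:sharp}
The bound is attained for all $2\le\rho\le\sigma$. Put $k=\sigma-\rho+1$, and take as images the $k+1$ words
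\[
a^k\qquad\text{and}\qquad a^iba^{k-1-i}\quad(0\le i<k),
\]
together with $\rho-2$ new letters. This morphism is injective. Its rank is $\rho$, since a generating set must contain the new letters and at least two words over $\{a,b\}$. The word ${}^\omega a\,b\,a^\omega$ has $k$ disjoint factorizations, one for each residue of the cuts modulo $k$.
\end{example}

\subsection{Elementary morphisms}

When $d=0$, all the periodic exceptions can be bounded at once. For a primitive word $z$, let $k(z)$ be the largest number of pairwise disjoint factorizations of $z^\Z$.

\begin{theorem}\label{th:elem}
If $\mu$ is elementary, then
\[
\sum_{z}\bigl(k(z)-1\bigr)\,|z|\;\le\;|\mu|-\sigma ,
\]
where $z$ ranges over the primitive words with $k(z)\ge2$, one from each conjugacy class.
\end{theorem}

\begin{proof}
It suffices to treat a finite family of such words. For each of them, take the closed walk of Lemma~\ref{le:avg} and read it circularly. Let $I$ be the disjoint union of the sets of positions. Each $i\in I$ has a successor $i+1$, a set $Q_i$ and a step $S_i$. Let $\mathcal S$ be the set of these steps.

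Let $U_i\subseteq\mathbb R^V$ be the space of vectors supported on $Q_i$ whose coordinates sum to zero. Define $W_i\subseteq\mathbb R^E$ in the same way from $S_i$. Put $U=\sum_iU_i$ and $W=\sum_iW_i$. The space $U$ consists of the vectors that sum to zero on each class of $\sim_V$, so $\dim U=v(\mathcal S)$. Likewise, $\dim W=e(\mathcal S)$.

Let $\alpha,\beta:\mathbb R^E\to\mathbb R^V$ be the linear maps sending an edge to its origin and to its end, respectively. They restrict to isomorphisms $W_i\to U_i$ and $W_i\to U_{i+1}$. In particular $\alpha(W)=U$. Lemma~\ref{le:glue} gives $\dim W\le\dim U$, so $\alpha$ is injective on $W$.

We claim that the sum of the spaces $U_i$ is direct. Otherwise, take a relation $\sum_{i\in J}u_i=0$ with $0\ne u_i\in U_i$ and with $J\ne\emptyset$ as small as possible. Then $|J|\ge2$. Write $u_i=\alpha(w_i)$ with $w_i\in W_i$. By injectivity, $\sum_{i\in J}w_i=0$. Steps with different labels have no edge in common, so the terms with any given label sum to zero separately. Applying $\alpha$ and using the minimality of $J$, we see that all positions of $J$ carry the same letter.

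Applying $\beta$ instead gives a relation of the same minimal size on the successors of these positions. By induction, the same infinite word is read from every position of $J$. This is impossible, since the words of the family are primitive and pairwise non-conjugate.

The claim gives $\sum_z(k(z)-1)|z|\le\sum_{i\in I}\dim U_i=\dim U\le|V|-1$.
\end{proof}

\begin{example}
Let $\mu(a)=ab^{ms}a$ and $\mu(b)=b^s$, with $m,s\ge1$. This morphism is elementary, and $|\mu|-\sigma=ms+s$. We have $k(b)\ge s$. For $z=ab^{ms}$ we have $\mu(ab^m)=z^2$, and the resulting factorization of $z^\Z$ is disjoint from its shift by $|z|$. Since $(s-1)+(ms+1)=ms+s$, equality holds in Theorem~\ref{th:elem}. For $s=1$, the word $z^\Z$ has $d+2$ disjoint factorizations and least period $|\mu|-\sigma$. So the bound on the period in Theorem~\ref{th:main} is also sharp.
\end{example}

\section{Primitivity, recognizability and synchronization}\label{sec:morph}

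We now return to the properties studied in~\cite{FRSU} for binary morphisms.

\subsection{Powers and conjugate images}

A morphism is \emph{primitivity-preserving} if it maps primitive words to primitive words~\cite{Mitrana}. For a primitive $z\in\Gamma^+$, consider the primitive words $w$ such that $\mu(w)$ is conjugate to a power $z^{t(w)}$. Let $T(z)$ be the sum of the exponents $t(w)$, with one $w$ from each conjugacy class. Thus, $T(z)\ge2$ means that $z$ witnesses one of two failures: a primitive word is mapped to a power, or two non-conjugate primitive words have conjugate images.

\begin{lemma}\label{le:T}
If $\mu$ is injective, then $T(z)\le k(z)$.
\end{lemma}

\begin{proof}
Each $w$ gives a periodic factorization of $z^\Z$ whose sequence of petals is $w^\Z$. Its shifts by $0,|z|,\dots,(t(w)-1)|z|$ are distinct, since otherwise $w^\Z$ would have a period smaller than $|w|$. Non-conjugate words $w$ give distinct factorizations.

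Suppose that two periodic factorizations have a common cut $i$. If $\ell$ is a common period of the two walks, then all the positions $i+j\ell$ are common cuts. By injectivity, the walks agree between any two of these positions, so they are equal. Hence, the factorizations above are pairwise disjoint.
\end{proof}

Proposition~\ref{pr:closed} and Theorem~\ref{th:elem} now give the following.

\begin{corollary}\label{co:T}
Let $\mu$ be injective.
\begin{enumerate}
\item Every primitive $z$ with $|z|>|\mu|-\sigma$ satisfies $T(z)\le d+1$. In particular, only finitely many primitive words are mapped to powers with exponent greater than $d+1$.
\item If $\mu$ is elementary, then $\sum(T(z)-1)|z|\le|\mu|-\sigma$, where the sum is over the conjugacy classes of primitive words with $T(z)\ge2$.
\end{enumerate}
\end{corollary}

\begin{example}
For the morphism of Example~\ref{ex:sharp}, the exponent $k=d+1$ occurs infinitely often. Let $\ell\ge k$ be coprime to $k$, and let $z=a^{\ell-1}b$. Then $z^k=\mu(w)$ for a word $w$ of length $\ell$. If $w$ is an $m$th power, then $m$ divides both $\ell$ and $k$. So $w$ is primitive.
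\end{example}

\subsection{Finite windows}

A finite word has $k$ \emph{disjoint interpretations} if it labels a walk in $\G_k$. In that case, a decoder that sees only this word faces $k$ hypotheses that share no cut.

\begin{corollary}
Let $N=\binom{|\mu|-\sigma+1}{d+2}$. If $y$ has $d+2$ disjoint interpretations and $|y|>2N$, then deleting the first $N$ and the last $N$ letters of $y$ leaves a word with a period at most $|\mu|-\sigma$.
\end{corollary}

\begin{proof}
The graph $\G_{d+2}$ has $N$ vertices. The walk labeled $y$ therefore has $Q_i=Q_{i+p}$ for some $i<i+p\le N$, and $Q_{j-q}=Q_j$ for some $|y|-N\le j-q<j$. By Proposition~\ref{pr:open}, the word $y[i,j-1]$ is a prefix of $u^\omega$, where $u=y[i,i+p-1]$. Since $u$ labels a closed walk in $\G_{d+2}$, its root has length at most $|\mu|-\sigma$ by Proposition~\ref{pr:closed}.
\end{proof}

\subsection{Deciding primitivity preservation}

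A \emph{$t$-cycle for $y$} is a sequence of distinct vertices $q_1,\dots,q_t$ of the flower graph such that $y$ labels a walk from each $q_j$ to $q_{j+1}$, with indices modulo $t$.

\begin{lemma}\label{le:cycle}
Let $\mu$ be injective.
\begin{enumerate}
\item If some word has a $t$-cycle with $t\ge2$, then $\mu$ is not primitivity-preserving.
\item If $\mu(w)=z^t$ with $w$ and $z$ primitive, then $z$ has a $t$-cycle whose $t$ walks are at distinct vertices at all times.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item, concatenate the walks of a $t$-cycle for $y$. The result is a closed walk labeled $y^t$. Write it as a power of a closed walk $C$ that is not itself a power. Up to rotation, $C$ traverses the petals of a primitive word $w$, so its label is conjugate to $\mu(w)$. This label has the same root as $y$. If it were primitive, the length of $C$ would divide $|y|$, and we would have $q_1=q_2$. So $\mu(w)$ is not primitive.

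For the second item, restrict to one copy of $z$ the $t$ disjoint shifted factorizations in the proof of Lemma~\ref{le:T}.
\end{proof}

\begin{theorem}\label{th:alg}
Whether an injective morphism of defect $d$ is primitivity-preserving can be decided in time $|\mu|^{O(d+1)}$, without knowing $d$. In particular, the time is polynomial for every fixed $\sigma$, and for elementary morphisms over arbitrary alphabets.
\end{theorem}

\begin{proof}
Call a strongly connected component of $\G_k$ \emph{periodic} if the labels of its non-empty closed walks have conjugate roots. For $k=2,3,\dots$, perform the following two tests.
\begin{enumerate}
\item Consider the version of $\G_k$ whose vertices are ordered $k$-tuples of distinct vertices. If some $(q_1,\dots,q_k)$ can reach $(q_2,\dots,q_k,q_1)$, answer \emph{no}.
\item Suppose that all components of $\G_k$ are periodic. Take one root $z$ from each component having an edge. Answer \emph{no} if one of these words has a $t$-cycle with $t\ge2$, and \emph{yes} otherwise.
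\end{enumerate}

A negative answer is correct by the first item of Lemma~\ref{le:cycle}. Conversely, let $\mu(w)=z^t$ with $w,z$ primitive and $t\ge2$, and suppose that the second test gives an answer at stage $k$. The second item of the lemma shows that $t>k$, since otherwise the first test would have stopped the algorithm at stage $t$. Any $k$ of the $t$ shifted factorizations then form a closed walk in $\G_k$ labeled $z^t$. So a conjugate $z'$ of $z$ is among the chosen roots. The word $(z')^t$ is conjugate to $\mu(w)$, and the same shifted factorizations give a $t$-cycle for $z'$. The answer is therefore \emph{no}.

The algorithm stops by stage $d+2$. Indeed, two closed walks at one vertex of $\G_{d+2}$ have commuting labels $u,v$, since otherwise ${}^\omega u\,v^\omega$ contradicts Theorem~\ref{th:main}. Hence, these labels are all powers of one primitive word $z$. The other closed walks of the component can be inserted, any number of times, into a closed walk at that vertex. Their labels are thus powers of conjugates of $z$, and the component is periodic.

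The graphs of stage $k$ have size $|\mu|^{O(k)}$. To test a component, take a shortest closed walk in it, with root $z$. The component is periodic exactly when its vertices can be given phases modulo $|z|$ so that every edge leaving phase $i$ has label $z[i]$ and enters phase $i+1$. A graph search decides this. Finally, a $t$-cycle for $z$ with $t\ge2$ is a simple cycle, other than a loop, in the reachability relation that $z$ defines on $V$. All these computations are polynomial in the size of the graphs.
\end{proof}

\section{Groups of finite codes}\label{sec:groups}

We use the terminology of~\cite{BPR}. Let $X$ be a finite code with $\sigma$ words. Let $\mathcal A$ be a trim automaton recognizing $X^*$, with a single state $1$ that is both initial and final. Assume that $\mathcal A$ is \emph{unambiguous}, that is, a path is determined by its label and its two ends. The flower graph is one such automaton.

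Let $\varphi$ send each word to the relation that it defines on the states. A maximal group $H$ of the monoid $\varphi(\Gamma^*)$, with identity $f$, acts faithfully on the \emph{fixed points} of $f$, which are the states $q$ with $(q,q)\in f$. Their number is the \emph{degree} of $H$. The set $\varphi^{-1}(H)$ is \emph{cyclic} if all its words are powers of one word. In that case no bound in terms of $\sigma$ is possible, as $X=\{a^n\}$ shows.

\begin{theorem}\label{th:groups}
If $\varphi^{-1}(H)$ is not cyclic, then the degree of $H$ is at most $\sigma-\rho+1\le\sigma-1$, where $\rho$ is the rank of $X$.
\end{theorem}

\begin{proof}
Choose non-commuting words $u,v\in\varphi^{-1}(H)$. Replacing them with suitable powers, we may assume that $\varphi(u)=\varphi(v)=f$. The word $x={}^\omega u\,v^\omega$ is not periodic. For each fixed point $q$, the closed paths at $q$ labeled $u$ and $v$ concatenate to a bi-infinite path labeled $x$.

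Suppose that the paths of two fixed points $q\ne q'$ meet while reading the same copy of $u$ or $v$. Exchanging them at the meeting point shows that $(q,q')$ and $(q',q)$ belong to $f$. Then $uu$ labels two paths from $q$ to $q$, one through $q$ and one through $q'$. This contradicts unambiguity, so the paths never meet.

By unambiguity, the labels of the paths from $1$ to their first return to $1$ form a code that generates $X^*$. This code must be $X$. As $X$ is finite and $\mathcal A$ is trim, every cycle of $\mathcal A$ passes through $1$. Each of our bi-infinite paths therefore defines a factorization of $x$ over $X$, with cuts at its visits to $1$. These factorizations are pairwise disjoint, and Corollary~\ref{co:km} applies.
\end{proof}

\section{Conclusions and future work}\label{sec:final}

The defect of a morphism bounds its ambiguity. Apart from finitely many short periodic words, a morphism of defect $d$ admits at most $d+1$ disjoint factorizations of any bi-infinite word. The same number bounds the exponents of its non-primitive images and the degrees of its groups with non-cyclic preimage. The BWT enters the proof only through the order of its rows, and we have not addressed here the number of its runs.

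Three questions remain. The first is whether Theorem~\ref{th:elem} extends to every defect, in the form $\sum_z\max\{0,k(z)-d-1\}\,|z|\le|\mu|-\sigma$. The second is whether the number of letters deleted from the ends of a finite window can be bounded by a polynomial in $|\mu|$ that does not depend on $d$. The third is whether the exponential dependence on $d$ in Theorem~\ref{th:alg} is necessary.

\end{document}
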